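\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Surface Superconductivity at All Temperatures\\ for the Linear BCS Equation in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical magnetic field determined by the linear BCS equation in two and three dimensions. At any fixed fraction of the critical temperature and at weak coupling, we prove that a half-space in a parallel field has a strictly larger critical field than the whole space, and that a sharp wedge has a larger one still. The weak coupling limits of these fields are given by a variational problem involving billiard trajectories. We also show that, contrary to Ginzburg--Landau theory, the surface enhancement disappears at low temperature when the field is close to the normal direction.
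\end{abstract}

\paragraph*{MSC Class:} 81Q10 (Primary) 82D55, 81Q20 (Secondary)

\section{Introduction}
Saint-James and de Gennes \cite{SdG} predicted that in a magnetic field parallel to a surface, superconductivity survives up to a field $H_{c3}$ which exceeds the bulk critical field $H_{c2}$. They used Ginzburg--Landau theory, where $H_{c3}/H_{c2}=1/\Theta_0\approx1.695$ with
\[
\Theta_0=\inf_{\xi\in\R}\,\inf\sigma\big(-\partial_x^2+(|x|-\xi)^2\big)\qquad\text{on }L^2(\R).
\]
Within that theory the effect is well understood \cite{FH}, including tilted fields \cite{LP,HM} and corners \cite{Bo,KS}.

Ginzburg--Landau theory applies only near the critical temperature. At lower temperatures the problem is non-local and has to be studied in BCS theory. In the physics literature this is done in a quasiclassical approximation, see \cite{HW} for $H_{c2}$ and \cite{dG,Ab,LU} for walls. In this way Hu and Korenman \cite{HK} estimated $H_{c3}/H_{c2}$ near both ends of the temperature range, and found about $1.9$ at zero temperature. The rigorous results on BCS theory in a magnetic field \cite{FHL,DHM1,DHM2} concern samples without boundary near the critical temperature. Those on boundaries \cite{HRS,RS1,RS2} concern zero field, where the relative enhancement vanishes at weak coupling. We know of no published proof that BCS theory gives $H_{c3}>H_{c2}$ away from the critical temperature. Here we give one, by adapting the method that Roos and Seiringer \cite{RS2} used for a corner at zero field.

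Let $d\in\{2,3\}$ and $\Omega_0=\R^d$, and for integers $m\geq1$ let
\[
\Omega_m=\{x\in\R^d : 0<\arg(x_1+ix_2)<\pi/m\}.
\]
Thus $\Omega_1$ is a half-space and $\Omega_2$ a quarter-space. The reflections in the walls of $\Omega_m$ generate a group $W$ of order $2m$; for $m=0$ it is trivial. We call $\psi$ \emph{invariant} if $\psi(wx)=\psi(x)$, and a vector field $\ba$ \emph{equivariant} if $\ba(wx)=w\ba(x)$, for all $w\in W$. Put
\begin{equation}\label{am}
\begin{gathered}
\ba_0(x)=(-x_2,0,0),\qquad \ba_1(x)=(x_3\cos\gamma-|x_2|\sin\gamma,0,0),\\
\ba_m(x)=\Big(\frac{\pi}{2m}-\vartheta(x)\Big)(x_1,x_2,0)\quad\text{for }m\geq2,
\end{gathered}
\end{equation}
where $\vartheta$ is the invariant extension of the polar angle on $\overline{\Omega_m}$, and third components are omitted if $d=2$. These vector potentials are Lipschitz, equivariant and homogeneous of degree one, and $\ba_m$ generates a constant unit field in $\Omega_m$. The parameter $\gamma$ is the angle between the field and the normal of $\Omega_1$. Unless stated otherwise the field is parallel to the wall, i.e.\ $\gamma=\pi/2$. Other values of $\gamma$ occur only for $d=3$.

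Let $h=(-i\nabla-B\ba_m)^2-\mu$ on $\Omega_m$, with Dirichlet or magnetic Neumann boundary conditions. Following \cite{FHL,RS2}, we consider
\begin{equation}
H^m_{T,B}=\frac{h_x+h_y}{\tanh\big(\frac{h_x}{2T}\big)+\tanh\big(\frac{h_y}{2T}\big)}-\lambda V(x-y)
\end{equation}
on the symmetric functions in $L^2(\Omega_m\times\Omega_m)$. This operator describes the second variation of the BCS functional around the normal state. We define the critical fields by
\begin{equation}\label{Bc}
B_c^m(\lambda,T):=\inf\{B\geq0 : \inf\sigma(H^m_{T,B})\geq0\},
\end{equation}
so that $B_c^0$ is $H_{c2}$ and $B_c^1$ is $H_{c3}$. The bulk critical temperature at zero field, $T_c(\lambda)$, is the unique solution of $\lambda a_T=1$, where \cite{HS}
\begin{equation}\label{ST}
a_T=\|S_T\|,\qquad S_T=V^{1/2}\,\frac{\tanh((p^2-\mu)/2T)}{p^2-\mu}\,V^{1/2}\quad\text{on }L^2(\R^d).
\end{equation}
Let $O_\mu$ be the compact operator with kernel $(2\pi)^{-d}V^{1/2}(r)V^{1/2}(r')\int_{\Sp}e^{i\sqrt\mu\,v\cdot(r-r')}\dd v$.

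\begin{asptn}\label{as}
Let $\mu>0$, and suppose that
\begin{enumerate}[(i)]
\item $V\geq0$ is bounded, radial, compactly supported and non-zero,
\item the largest eigenvalue $e_\mu$ of $O_\mu$ is simple.
\end{enumerate}
\end{asptn}
Condition (ii) says that the pairing is of $s$-wave type. It is also imposed in \cite{RS1,RS2}, and it holds for instance if $\widehat V\geq0$. Assumption~\ref{as} is in force throughout. Our first main result is:

\begin{thm}\label{thm1}
There are constants $1<c_1\leq c_2<\infty$, depending only on $d$, such that for every $\tau\in(0,1)$ the limit
\[
\rho_1(\tau)=\lim_{\lambda\to0}\frac{B_c^1(\lambda,\tau T_c(\lambda))}{B_c^0(\lambda,\tau T_c(\lambda))}
\]
exists and lies in $[c_1,c_2]$. It does not depend on $V$, $\mu$ or the boundary condition. Moreover, $\rho_1(\tau)\to1/\Theta_0$ as $\tau\to1$.
\end{thm}

The second main result identifies the critical fields themselves. For a continuous vector field $\ba$ let $\Phi_\ba(X,Y)$ be its line integral along the segment from $Y$ to $X$. Define
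\begin{gather}
\cE_\ba(\psi)=\frac12\int_{\R^{2d}}k(X-Y)\big|\psi(X)-e^{i\Phi_\ba(X,Y)}\psi(Y)\big|^2\dd X\dd Y,\quad
k(X)=\frac{|X|^{1-d}}{|\Sp|\sinh|X|},\label{cE}\\
E_m(\beta)=\inf\{\cE_{\beta\ba_m}(\psi):\psi\in L^2(\R^d)\text{ invariant},\ \|\psi\|=1\}.
\end{gather}
Folding a segment into $\Omega_m$ gives a billiard trajectory, and $\Phi_{\ba_m}$ is the integral of $\ba_m$ along it. Thus \eqref{cE} is the quasiclassical functional for specular walls \cite{dG,LU,HK}, and it is covariant under gauge transformations in $\Omega_m$. For $m=0$ it gives the formula of Helfand and Werthamer \cite{HW}, which we need for comparison.

\begin{lemma}\label{lem:E}
For all $m$ and $\gamma$, the function $E_m$ is an increasing homeomorphism of $[0,\infty)$, and $E_m\leq E_0$. For the parallel field and $m\geq2$ we also have $E_m\leq E_1$.
\end{lemma}

\begin{thm}\label{thm2}
For all $m$, all $\gamma$ and all $\tau\in(0,1)$, with $T=\tau T_c(\lambda)$,
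\[
\lim_{\lambda\to0}\frac{2\mu B_c^m(\lambda,T)}{(\pi T)^2}=\beta_m(\tau):=E_m^{-1}\big(\ln(1/\tau)\big).
\]
\end{thm}

We write $\rho_m=\beta_m/\beta_0$, and $\rho_1^\gamma$ if the field is tilted. The last two results concern edges and tilted fields.

\begin{thm}\label{thm3}
Let $m\geq2$. Then $\rho_m(\tau)\geq m/2\pi$ for all $\tau\in(0,1)$. Hence, if $m>2\pi c_2$, then $B_c^m>B_c^1>B_c^0$ at $T=\tau T_c(\lambda)$ for every $\tau\in(0,1)$ and all sufficiently small $\lambda$. For any $m\geq2$ the same holds if $\tau$ is close enough to $1$.
\end{thm}

\begin{thm}\label{thm4}
Let $d=3$.
\begin{enumerate}[(i)]
\item For every $\gamma\in(0,\pi/2]$ we have $\rho_1^\gamma(\tau)>1$ if $\tau$ is close enough to $1$.
\item There is a $\tau_0>0$ such that for every $\tau\in(0,\tau_0)$ there is a $\gamma_0>0$ with $\rho_1^\gamma(\tau)=1$ for all $\gamma\in[0,\gamma_0]$.
\end{enumerate}
\end{thm}

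\begin{rem}
Part (ii) has no counterpart in Ginzburg--Landau theory, where every direction other than the normal one gives an enhancement \cite{LP,HM}. Heuristically, pairing at low temperature benefits from long trajectories along the field, and a tilted wall reflects them out of that direction.
\end{rem}

\begin{rem}
As in \cite{FHL,RS2}, our results concern the linear criterion. The normal state is unstable for $B<B_c^m$, but we do not exclude a first order transition of the non-linear functional at a larger field. The ratio $\tau>0$ is fixed before $\lambda\to0$. We do not know whether $\rho_2>\rho_1$ at low temperature.
\end{rem}

In Section~\ref{sec:strategy} we reduce Theorems~\ref{thm1} and~\ref{thm2} to three Lemmas. Section~\ref{sec:basic} contains resolvent estimates, and Section~\ref{sec:zero} describes states of low energy at zero field. Both are used in Section~\ref{sec:limit} to compute the weak coupling limit. Section~\ref{sec:E} treats the functions $E_m$ and contains the proof of Lemma~\ref{lem:E}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Section~\ref{sec:34}, and some auxiliary Lemmas in Section~\ref{sec:aux}.

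\subsection{Proof strategy for Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:strategy}
By scaling we may take $\mu=1$, and we do so from now on. Let $L$ be the inverse of the first term in $H^m_{T,B}$ and let $\cA^m_{T,B}=V^{1/2}LV^{1/2}$. By the Birman--Schwinger principle, $H^m_{T,B}\geq0$ if and only if $\|\cA^m_{T,B}\|\leq1/\lambda$.

\begin{lemma}\label{lem:limit}
Let $m$, $\gamma$ and $\tau\in(0,1)$ be arbitrary. If $\lambda\to0$, $T=\tau T_c(\lambda)$ and $2B/(\pi T)^2\to\beta\in[0,\infty)$, then
\[
\|\cA^m_{T,B}\|-1/\lambda\to e_\mu\big(\ln(1/\tau)-E_m(\beta)\big).
\]
\end{lemma}

As in \cite{RS2}, we unfold the domain and split the Birman--Schwinger operator into a translation invariant part, which diverges logarithmically, and bounded exchange terms. The divergence forces almost maximizers to concentrate at small total momentum. We strengthen this to compactness on the length scale $1/T$. We also show that the field affects only the lowest Matsubara frequencies, which can then be treated one at a time.

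Since $E_m$ is continuous, the convergence in Lemma~\ref{lem:limit} is uniform for $2B/(\pi T)^2$ in bounded sets. By Lemma~\ref{lem:E} the limit is positive for $\beta<\beta_m(\tau)$ and negative for $\beta>\beta_m(\tau)$. This proves Theorem~\ref{thm2}.

To see that $E_1<E_0$ we use the construction of trial states from \cite{RS1,RS2}. One takes a ground state of the problem without the wall which is extended in the normal direction, symmetrizes it, and multiplies it by a slowly decaying exponential. At unit field we start from $e^{-X_1^2/2-iX_1X_2}$ and use its even extension from $\Omega_1$,
\begin{equation}\label{trial}
\psi_\delta(X)=e^{-X_1^2/2-iX_1|X_2|}\,e^{-\delta|X_2|}.
\end{equation}
The terms of order $1/\delta$ cancel by the eigenvalue equation, and the finite remainder has the favorable sign at every temperature. This gives the lower bound in the next Lemma.

\begin{lemma}\label{lem:gap}
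The functions $I_1(\beta)=\beta E_0'(\beta)$ and $I_2(\beta)=-\frac12\beta^2E_0''(\beta)$ are positive and increasing on $(0,\infty)$, with limits $\frac12$ and $\frac14$ at infinity. For the parallel field and all $\beta>0$,
\[
\frac{I_2(\beta)^2}{5\pi}\leq E_0(\beta)-E_1(\beta)\leq C,
\]
where $C$ depends only on $d$.
\end{lemma}

Let $\Theta^{(m)}$ be the bottom of the spectrum of $(-i\nabla-\ba_m)^2$ on $\Omega_m$ with Neumann boundary conditions. For the parallel field, $\Theta^{(1)}=\Theta_0$. Put $C_d=\frac1{2d}\int k(X)|X|^2\dd X$.

\begin{lemma}\label{lem:GL}
For all $m$ and $\gamma$ we have $E_m(\beta)\leq C_d\Theta^{(m)}\beta$. As $\beta\to0$ we have $E_0(\beta)/\beta\to C_d$ and, for the parallel field, $E_1(\beta)/\beta\to C_d\Theta_0$.
\end{lemma}

Lemma~\ref{lem:GL} implies $\rho_1(\tau)\to1/\Theta_0>1$ as $\tau\to1$. Since $E_1(\beta_1)=E_0(\beta_0)$, we have
\[
E_0(\beta_1)-E_1(\beta_1)=\int_{\beta_0}^{\beta_1}I_1(\beta)\frac{\dd\beta}{\beta}.
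\]
Lemma~\ref{lem:gap} therefore gives $\frac{2}{5\pi}I_2(\beta_0)^2\leq\ln\rho_1\leq C/I_1(\beta_0)$. These bounds are uniform for $\tau$ away from $1$, because $\beta_0$ is then bounded away from zero. Theorem~\ref{thm1} follows.

\section{Basic properties of the Birman--Schwinger operators}\label{sec:basic}
Put $\eps=\pi T$, which will always be small, and $\omega_n=(2n+1)\eps$. Let $V$ be supported in $|r|\leq r_0$. Let $\Omega$ be one of the $\Omega_m$, possibly moved by a rigid motion. For a vector potential $A$ we write $\pi_A=-i\nabla-A$ and $R^A_\omega=(\pi_A^2-1-i\omega)^{-1}$ on $L^2(\Omega)$, with the given boundary condition.

As in \cite{FHL}, the series $\tanh(E/2T)=4T\sum_{n\geq0}E/(E^2+\omega_n^2)$ shows that the quadratic form of $V^{1/2}LV^{1/2}$ equals $Q^A=\sum_{n\geq0}Q_n^A$, where
\begin{equation}\label{Qn}
Q^A_n(\Psi)=4T\re\big\langle R^{A}_{\omega_n,x}V^{1/2}\Psi,\,R^{A}_{\omega_n,y}V^{1/2}\Psi\big\rangle .
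\end{equation}
The second subscript is the variable on which the resolvent acts. We use \eqref{Qn} for all $\Psi\in L^2(\Omega\times\Omega)$, symmetric or not, and we may assume that $\Psi$ is supported in $|x-y|\leq r_0$. Subscripts $<N$ and $\geq N$ denote partial sums over $n$, and $\Sigma_N=\sum_{n<N}\frac2{2n+1}$.

\subsection{The operator $S_T$}
We have $S_T=\sum_{n\geq0}S_{T,n}$ with $S_{T,n}=4TV^{1/2}((p^2-1)^2+\omega_n^2)^{-1}V^{1/2}$. Let $\varphi$ be a normalized real eigenfunction of $O_\mu$ for $e_\mu$, and let $P$ be the projection onto it. Since $e_\mu$ is simple, $\varphi$ is radial. The following facts are standard, cf.\ \cite{HS}.

\begin{lemma}\label{lem:S}
Fix $n$, $N$ and $\tau$, and let $T\to0$.
\begin{enumerate}[(i)]
\item $S_{T,n}\to\frac{2}{2n+1}O_\mu$ in norm.
\item $S_T\leq a_T+C-c\ln(1/T)(1-P)$ for some $c>0$. The eigenvalue $a_T$ has a normalized radial eigenfunction $\varphi_T$ with $\varphi_T\to\varphi$.
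\item $\|S_{T,\geq N}\|=a_T-e_\mu\Sigma_N+o(1)$ and $a_{\tau T}=a_T+e_\mu\ln(1/\tau)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $V^{1/2}\delta(p^2-1-E)V^{1/2}$ is Lipschitz in $E\in[-\frac12,\frac12]$ and equals $\frac12O_\mu$ at $E=0$. For bounded even $F$ this gives
\[
\Big\|V^{1/2}F(p^2-1)V^{1/2}-O_\mu\int_0^{1/2}F(E)\dd E\Big\|\leq C\int_0^{1/2}E|F(E)|\dd E+C\sup_{E\geq1/2}|F(E)|.
\]
We obtain (i), as well as $S_T=\ln(1/T)O_\mu+O(1)$ and, by Frullani's integral, $S_{\tau T}-S_T\to\ln(1/\tau)O_\mu$. The expansion of $S_T$ and the simplicity of $e_\mu$ imply (ii). By (ii), for fixed $t\in\R$ the maximizers of $S_T+tO_\mu$ converge to $\varphi$ up to a phase. Hence $\sup\sigma(S_T+tO_\mu)=a_T+te_\mu+o(1)$, which gives (iii).
\end{proof}

In particular $a_T\to\infty$ as $T\to0$, and $T_c(\lambda)\to0$ as $\lambda\to0$.

\subsection{Resolvent estimates}
For $\omega>0$ let $\kappa=\sqrt{1+i\omega}$. The kernel of $(-\Delta-1-i\omega)^{-1}$ on $\R^d$ is $G_\omega(x)=\frac i4H_0^{(1)}(\kappa|x|)$ for $d=2$, and $G_\omega(x)=e^{i\kappa|x|}/4\pi|x|$ for $d=3$. Thus
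\begin{equation}\label{G}
|G_\omega(x)|\leq C|x|^{-(d-1)/2}e^{-|x|\im\kappa},\qquad \im\kappa\geq c\min\{\omega,\sqrt\omega\}.
\end{equation}
Let $\varsigma(w)=\det w$ in the Dirichlet case and $\varsigma(w)=1$ in the Neumann case. If $A$ is equivariant and $\widetilde R^A_\omega$ is the resolvent on $\R^d$, then
\begin{equation}\label{images}
(R^A_\omega u)(x)=\sum_{w\in W}\varsigma(w)(\widetilde R^A_\omega u)(wx),\qquad x\in\Omega_m,
\end{equation}
where $u$ is extended by zero.

We call $A$ \emph{admissible} if on every ball of radius $1/\eps$ it differs from a constant vector by at most $C_0\eps$. The constants below may depend on $C_0$. If $\ba$ is Lipschitz or bounded, then $\frac\eps2\ba(\eps x)$ is admissible.

\begin{lemma}\label{lem:res}
Let $A$ be admissible, let $\omega\geq\eps$, and let $u$ be supported in a ball of radius $r_0$. Then
\begin{equation}\label{res1}
\|R^A_\omega u\|\leq C\omega^{-1/2}\|u\|.
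\end{equation}
Let $\theta$ be a real bounded Lipschitz function. Let $A'$ be a vector potential on a domain $\Omega'$ which coincides with $\Omega$ near $\supp\theta$, and put $b=\theta(A'-A)+i\nabla\theta$. Then
\begin{equation}\label{res2}
\|(R^{A'}_\omega\theta-\theta R^A_\omega)u\|\leq C\|b\|_\infty\,\omega^{-3/2}\|u\|.
\end{equation}
\end{lemma}
\begin{proof}
We first show that \eqref{res1} implies \eqref{res2}. For $u'\in L^2(\Omega')$ let $v=R^A_\omega u$ and $v'=R^{A'}_{-\omega}u'$. Testing the equations for $v$ and $v'$ with $\theta v'$ and $\theta v$, respectively, gives
\[
\langle u',(R^{A'}_\omega\theta-\theta R^A_\omega)u\rangle=\langle v',b\cdot\pi_Av\rangle+\langle\pi_{A'}v',bv\rangle .
\]
Moreover $\|\pi_Av\|^2\leq\|v\|^2+\|v\|\|u\|$, and likewise for $v'$. For $\omega\leq1$ we get $\|v\|+\|\pi_Av\|\leq C\omega^{-1/2}\|u\|$ and $\|v'\|+\|\pi_{A'}v'\|\leq C\omega^{-1}\|u'\|$. For $\omega\geq1$ we use $\|v\|\leq\omega^{-1}\|u\|$ and $\|\pi_Av\|\leq C\omega^{-1/2}\|u\|$, and the same bounds for $v'$. In both cases \eqref{res2} follows.

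The bound \eqref{res1} is trivial for $\omega\geq1$. For $A=0$ and $\omega\leq1$ it follows from \eqref{images} and $\|G_\omega*u\|_2\leq\|G_\omega\|_2\|u\|_1$. By a gauge transformation it holds for constant $A$. For admissible $A$, choose $\theta$ equal to one on $\supp u$ and supported in a ball of radius $1/\eps$, with $|\nabla\theta|\leq C\eps$. Comparing with a suitable constant potential by means of \eqref{res2}, where now $\|b\|_\infty\leq C\eps\leq C\omega$, we obtain \eqref{res1}.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $A$ and $A'$ be admissible and let $\|\Psi\|=1$.
\begin{enumerate}[(i)]
\item $|Q_n^A(\Psi)|\leq C$.
\item With $\theta$ and $b$ as in Lemma~\ref{lem:res}, suppose that $0\leq\theta\leq1$ and that $\theta(x)=\theta(y)=1$ on $\supp\Psi$. Then $|Q^{A'}_n(\Psi)-Q^A_n(\Psi)|\leq C\eps^{-1}\|b\|_\infty(n+1)^{-2}$.
\item For every $\ell\geq1$ there are $z\in\R^d$ and a normalized $\Psi'$ supported in $|x-z|\leq\ell/\eps$ such that $Q^A(\Psi')\geq Q^A(\Psi)-C/\ell$.
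\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Xi=V^{1/2}\Psi$. In each variable, with the other one fixed, $\Xi$ is supported in a ball of radius $r_0$. So Lemma~\ref{lem:res} applies, and (i) follows. For (ii) we replace $R^{A'}_{\omega,x}\Xi$ by $\theta(x)R^A_{\omega,x}\Xi$, and likewise in $y$. The error in \eqref{Qn} is at most $CT\|b\|_\infty\omega_n^{-2}$. The two factors $\theta$ can then be dropped, since $\theta(x)$ commutes with $R^A_{\omega,y}$ and $\theta(y)$ commutes with $R^A_{\omega,x}$.

For (iii), let $\chi$ be smooth and supported in the unit ball, with $\|\chi\|_2=1$. Let $\chi_z(x)=(\eps/\ell)^{d/2}\chi(\eps(x-z)/\ell)$. Then $\int\|\chi_z\Psi\|^2\dd z=1$, and by Plancherel's theorem in $z$,
\[
\int Q^A(\chi_z\Psi)\dd z=\int|\widehat\chi(q)|^2\,Q^A\big(e^{i\eps q\cdot x/\ell}\Psi\big)\dd q .
\]
The phase factor shifts $A$ by the constant $-\eps q/\ell$ in the resolvent acting on $x$. By Lemma~\ref{lem:res} this changes $Q^A(\Psi)$ by at most $C|q|/\ell$. Hence $\Psi'=\chi_z\Psi/\|\chi_z\Psi\|$ has the required property for some $z$.
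\end{proof}

\section{Asymptotic behavior of low energy states at zero field}\label{sec:zero}
Let $\Omega=\Omega_m$, and let $\widetilde Q_n$ be the form \eqref{Qn} on $\R^d$ with $A=0$. Define the isometry $\iota:L^2(\Omega^2)\to L^2(\R^{2d})$ by $\iota\Psi(x,y)=|W|^{-1/2}\sum_w\Psi(wx,wy)$. By \eqref{images},
\begin{equation}\label{decomp}
Q^0_n(\Psi)=\widetilde Q_n(\iota\Psi)+Q^{\rm ex}_n(\Psi),
\end{equation}
where, with $\Xi=V^{1/2}\Psi$,
\[
Q^{\rm ex}_n(\Psi)=4T\re\sum_{w\neq w'}\varsigma(ww')\int_{\Omega^4}\overline{\Xi(x,y)}\,\overline{G_{\omega_n}(x-wx')}\,G_{\omega_n}(y-w'y')\,\Xi(x',y').
\]
This is the decomposition of \cite[Sections 2 and 6]{RS2}, written in position space. For invariant $\psi\in L^2(\R^d)$ let
\[
J_\eps\psi(x,y)=|W|^{1/2}\eps^{d/2}\varphi(x-y)\psi(\eps y),\qquad x,y\in\Omega.
\]
Then $\|J_\eps\psi\|\leq\|\psi\|$. We say that $\Psi_\eps$ has the \emph{profile} $\psi$ if $\|\Psi_\eps-J_\eps\psi\|\to0$.

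\begin{lemma}\label{lem:ex}
We have $|Q^{\rm ex}_{\geq N}(\Psi)|\leq C\|\Psi\|^2$ uniformly in $N\geq0$ and small $T$. If $\Psi_\eps$ has a profile, then $\lim_{N\to\infty}\limsup_{\eps\to0}|Q^{\rm ex}_{\geq N}(\Psi_\eps)|=0$.
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $\Psi_\eps$ be normalized and supported in $|x|\leq C/\eps$, with $Q^0(\Psi_\eps)\geq a_T-C$. Then a subsequence has a profile $\psi$ with $\|\psi\|=1$.
\end{lemma}

The proofs use the following estimates, which are proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:aux}
\begin{enumerate}[(i)]
\item For any hyperplane $\Pi$, the kernel $|y-y'|^{1-d}/(|y-y'|+\dist(y,\Pi))$ defines a bounded operator on $L^2(\R^d)$. Its norm does not depend on $\Pi$.
\item There is a $C$ such that for every $\Lambda\geq1$, all sufficiently small $\eps$, all $\omega\geq\eps$ and all $|q|\geq\Lambda\eps$,
\[
\int_{\R^d}\frac{\eps\dd p}{|p^2-1-i\omega|\,|(p-q)^2-1-i\omega|}\leq C\Lambda^{-1/8}.
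\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:ex}}
Since $|Q_n^{\rm ex}(\Psi)|\leq CT\omega_n^{-2}\|\Psi\|^2$, the terms with $\omega_n>1$ have a bounded sum. Put $t_1=|x-wx'|$, $t_2=|y-w'y'|$ and $t=t_1+t_2$. By \eqref{G},
\begin{equation}\label{exker}
T\sum_{\omega_n\leq1}|G_{\omega_n}(x-wx')G_{\omega_n}(y-w'y')|\leq C\min\{t_1,t_2\}^{1-d}\,t^{-1}.
\end{equation}
The folding map $\R^d\to\overline\Omega$ is $1$-Lipschitz, so $t_1\geq|x-x'|$ and $t_2\geq|y-y'|$. At least one of $w,w'$ is not the identity. Hence $t\geq\dist(x,\Pi)$ or $t\geq\dist(y,\Pi)$, where $\Pi$ is one of the hyperplanes containing a wall. For fixed $r=x-y$ and $r'=x'-y'$, the right side of \eqref{exker} is therefore bounded by a finite sum of translates of the kernel in Lemma~\ref{lem:aux}(i). Since $|r|,|r'|\leq r_0$, integration over $r$ and $r'$ gives the first claim.

By the first claim, it suffices to prove the second one for $J_\eps\psi$ with $\psi$ vanishing within some distance $2\delta>0$ of the walls. Then $t\geq\delta/\eps$ in the integral. Use $e^{-u}\leq Cu^{-2}$ for the terms with $\omega_n\leq1$ and $e^{-u}\leq Cu^{-4}$ for the others. This gives
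\[
T\sum_{n\geq N}e^{-c\min\{\omega_n,\sqrt{\omega_n}\}t}\leq\frac{C}{N\eps t^2}+\frac C{t^4}\leq\frac Ct\Big(\frac1{N\delta}+\frac{\eps^3}{\delta^3}\Big).
\]
The previous argument now bounds $|Q^{\rm ex}_{\geq N}(J_\eps\psi)|$ by a constant times the last bracket. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}
The Schwarz inequality in \eqref{Qn} shows that $\widetilde Q_n\leq\frac12(S^x_{T,n}+S^y_{T,n})$. Here $S^x_{T,n}$ acts in $x-y$ at fixed $y$, and $S^y_{T,n}$ acts in $y-x$ at fixed $x$. By Lemma~\ref{lem:S} we obtain the operator bounds
\begin{equation}\label{bulk}
\widetilde Q_{\geq N}\leq a_T-e_\mu\Sigma_N+o(1),\qquad \widetilde Q_{<N}\leq e_\mu\Sigma_N+o(1).
\end{equation}
Lemma~\ref{lem:ex} gives $\widetilde Q(\iota\Psi_\eps)\geq a_T-C'$, and hence $\langle\iota\Psi_\eps,S^x_T\iota\Psi_\eps\rangle\geq a_T-2C'$. By Lemma~\ref{lem:S}(ii),
\[
\iota\Psi_\eps(x,y)=\eps^{d/2}\varphi(x-y)\psi_\eps(\eps y)+o(1)\quad\text{in }L^2,
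\]
where the first term is obtained by applying $P$ at fixed $y$. The functions $\psi_\eps$ are invariant and supported in a fixed ball.

The forms $\widetilde Q_n$ are fibered over the total momentum $q$, which is conjugate to $y$ at fixed $x-y$. The norm of the fiber is at most $C\|V\|_1$ times the integral in Lemma~\ref{lem:aux}(ii). Let $\theta_\eps(\Lambda)$ be the squared norm of the part of $\iota\Psi_\eps$ with $|q|\geq\Lambda\eps$. Then \eqref{bulk} gives
\[
a_T-C'\leq a_T-e_\mu\Sigma_N+(1-\theta_\eps(\Lambda))e_\mu\Sigma_N+CN\Lambda^{-1/8}+o(1).
\]
Thus $\lim_{\Lambda\to\infty}\limsup_{\eps\to0}\theta_\eps(\Lambda)\leq C'/(e_\mu\Sigma_N)$ for every $N$. Since $\Sigma_N\to\infty$, this limit is zero. Consequently the measures $|\widehat{\psi_\eps}(q)|^2\dd q$ are tight. By the Kolmogorov--Riesz theorem a subsequence of $\psi_\eps$ converges in $L^2$, and the limit is the desired profile. \qed

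\section{Proof of Lemma~\ref{lem:limit}}\label{sec:limit}
By Lemma~\ref{lem:S}(iii) we have $a_T-1/\lambda\to e_\mu\ln(1/\tau)$. So we have to show that
\begin{equation}\label{goal}
\|\cA^m_{T,B}\|-a_T\to-e_\mu E_m(\beta).
\end{equation}
Write $k=\sum_{n\geq0}k_n$ with $k_n(X)=2|\Sp|^{-1}|X|^{1-d}e^{-(2n+1)|X|}$, so that $\int k_n=\frac2{2n+1}$. Let $\cE^N_\ba$ be the functional \eqref{cE} with $k$ replaced by $k_{<N}$. It increases to $\cE_\ba$ as $N\to\infty$.

\subsection{A single Matsubara frequency}
\begin{lemma}\label{lem:sc}
Let $\ba$ be continuous, equivariant and compactly supported, and let $A(x)=\frac\eps2\ba(\eps x)$. If $\Psi_\eps$ has the profile $\psi$, then for every $n$
\[
\lim_{\eps\to0}Q_n^A(\Psi_\eps)=e_\mu\int_{\R^{2d}}k_n(X-Y)\overline{\psi(X)}e^{i\Phi_\ba(X,Y)}\psi(Y)\dd X\dd Y .
\]
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:Q}(i), and Lemma~\ref{lem:Q}(ii) with $\theta=1$. They allow us to assume that $\ba$ is smooth and that $\Psi_\eps=J_\eps\psi$, where $\psi\in C_c^\infty$ vanishes near the walls.

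Let $\omega=\omega_n$, $U=V^{1/2}\varphi$ and $v=G_\omega*U$. The function $v$ is radial, and it is uniformly bounded on $|x|\leq r_0$. For $|x|>r_0$ the mean value property of the Helmholtz equation gives $v=c(\kappa)G_\omega$, with $c$ continuous in $\kappa$. We have $\kappa=1+i\omega/2+O(\eps^2)$. The asymptotics of $G_\omega$ at large distance, \eqref{G} and dominated convergence therefore give
\begin{equation}\label{v}
(4T)^{1/2}v(x)=c'\eps^{d/2}k_n(\eps x)^{1/2}e^{i|x|}+o(1)\quad\text{in }L^2(\R^d)
\end{equation}
for some constant $c'$. Since $4T\|v\|^2=\langle\varphi,S_{T,n}\varphi\rangle$, Lemma~\ref{lem:S}(i) shows that $|c'|^2=e_\mu$.

Next we use the phase approximation, cf.\ \cite{FHL,DHM2}. Fix $y$, and let $\phi(x)=\frac12\Phi_\ba(\eps x,\eps y)$ and $A_y=A-\nabla\phi$. Then
\[
A_y(x)\cdot(x-y)=0,\qquad |\operatorname{div}A_y|+|A_y|^2\leq C\eps^2(1+\eps|x-y|)^2.
\]
Because $v$ is radial, it follows that
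\begin{align*}
(\pi_A^2-1-i\omega)\,e^{i\phi}v(\cdot-y)&=e^{i\phi}\big[U(\cdot-y)+(i\operatorname{div}A_y+|A_y|^2)v(\cdot-y)\big]\\
&=U(\cdot-y)+O(\eps)
\end{align*}
in $L^2(\R^d)$. Hence $\widetilde R^A_\omega U(\cdot-y)=e^{i\phi}v(\cdot-y)+O(1)$ in $L^2$, uniformly in $y$. With \eqref{images} and \eqref{v} we find
\[
(4T)^{1/2}R^A_{\omega,x}V^{1/2}J_\eps\psi=c'|W|^{1/2}\eps^dF_\eps(\eps x,\eps y)+o(1)\quad\text{in }L^2(\Omega^2),
\]
where
\[
F_\eps(X,Y)=\psi(Y)\sum_w\varsigma(w)k_n(wX-Y)^{1/2}e^{i\Phi_\ba(wX,Y)/2}e^{i|wX-Y|/\eps}.
\]
Replacing $\psi(\eps y)$ by $\psi(\eps x)$ changes $J_\eps\psi$ by $O(\eps)$. The same formula therefore holds for $R^A_{\omega,y}$, with the arguments of $F_\eps$ exchanged. We obtain
\[
Q_n^A(J_\eps\psi)=e_\mu|W|\re\int_{\Omega^2}\overline{F_\eps(X,Y)}F_\eps(Y,X)\dd X\dd Y+o(1).
\]
Index the sum in $F_\eps(Y,X)$ by $w'^{-1}$. Each term is then the integral of a fixed $L^1$ function against $e^{iS/\eps}$, where $S=|w'X-Y|-|wX-Y|$. If $w\neq w'$, then $\nabla_YS\neq0$ unless $Y$ lies on the line through $wX$ and $w'X$. The image under $S$ of an absolutely continuous measure is thus absolutely continuous, and the term tends to zero by the Riemann--Lebesgue lemma.

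For $w=w'$ the integrand is $k_n(Y-wX)\overline{\psi(Y)}e^{i\Phi_\ba(Y,wX)}\psi(wX)$. The sum over $w$ extends the $X$-integral to $\R^d$. By invariance, the factor $|W|$ does the same for the $Y$-integral.
\end{proof}

By Lemma~\ref{lem:Q}(ii) we have $|Q^A_{\geq N}-Q^0_{\geq N}|\leq C(\ba)/N$. Combine this with \eqref{decomp} and Lemmas~\ref{lem:ex} and~\ref{lem:sc}. For a normalized profile $\psi$ we get
\begin{equation}\label{master}
\lim_{N\to\infty}\limsup_{\eps\to0}\Big|Q^A(\Psi_\eps)-\widetilde Q_{\geq N}(\iota\Psi_\eps)-e_\mu\big(\Sigma_N-\cE^N_\ba(\psi)\big)\Big|=0 .
\end{equation}

We shall apply this to truncated potentials. Let $\zeta$ be a smooth compactly supported function equal to one on $[0,C_1]$, where $C_1\geq2$ depends only on $m$ and is chosen below. For $\ell\geq1$ put
\[
\ba_m^\ell(X)=\beta\,\zeta(|X|/\ell)\,\ba_m(X),\qquad A_m^\ell(x)=\tfrac\eps2\ba^\ell_m(\eps x).
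\]
The Lipschitz constant of $\ba_m^\ell$ does not depend on $\ell$, so $A_m^\ell$ is admissible uniformly in $\ell$. For fixed $\ell$ we have $A_m^\ell-B\ba_m=o(\eps)$ on $|x|\leq C_1\ell/\eps$. If $\psi$ is supported in $|X|\leq C_1\ell$, then $\cE^N_{\ba_m^\ell}(\psi)=\cE^N_{\beta\ba_m}(\psi)$.

\subsection{Lower bound in \eqref{goal}}
We need a density statement, which is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:core}
The infimum $E_m(\beta)$ can be taken over invariant $\psi\in C_c^\infty(\R^d)$ which vanish near the walls.
\end{lemma}

Let $\psi$ be such a function, with $\|\psi\|=1$. On $\Omega_m^2$ define
\[
\Psi_\eps(x,y)=|W|^{1/2}\eps^{d/2}\varphi_T(x-y)\,\psi\big(\eps(x+y)/2\big).
\]
For small $\eps$ this function is symmetric and normalized, and it has the profile $\psi$. With $U_T=V^{1/2}\varphi_T$, the Fourier transform in the center of mass gives
\[
\widetilde Q_n(\iota\Psi_\eps)=4T\re\int|\widehat\psi(q)|^2\big\langle\widetilde R^{-\eps q/2}_{\omega_n}U_T,\widetilde R^{\eps q/2}_{\omega_n}U_T\big\rangle\dd q .
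\]
By Lemma~\ref{lem:res} this equals $\langle\varphi_T,S_{T,n}\varphi_T\rangle+O((n+1)^{-2})$. With Lemma~\ref{lem:S} we conclude that
\[
\widetilde Q_{\geq N}(\iota\Psi_\eps)\geq a_T-e_\mu\Sigma_N-C/N+o(1).
\]
For large $\ell$, apply Lemma~\ref{lem:Q}(ii) with $\theta$ equal to one on $|x|\leq\ell/\eps$ and supported in $|x|\leq2\ell/\eps$. It replaces $B\ba_m$ by $A_m^\ell$ at a cost of $C/\ell+o(1)$. Now \eqref{master} gives
\[
\liminf\big(\|\cA^m_{T,B}\|-a_T\big)\geq-e_\mu\cE_{\beta\ba_m}(\psi)-C/\ell .
\]
We let $\ell\to\infty$ and minimize over $\psi$.

\subsection{Upper bound in \eqref{goal}}
Pass to a sequence realizing the upper limit, and fix $\ell\geq1$. By Lemma~\ref{lem:Q}(iii) there are normalized $\Psi_\eps$, supported in $|x-z_\eps|\leq\ell/\eps$, such that $Q^{B\ba_m}(\Psi_\eps)\geq\|\cA^m_{T,B}\|-C/\ell$.

Consider the ball of radius $3\ell/\eps$ around $z_\eps$. If it meets no wall, set $m'=0$. If it meets exactly one wall, set $m'=1$. Otherwise it lies within distance $C\ell/\eps$ of the edge, and we set $m'=m$. Along a subsequence $m'$ is constant. After a rigid motion, our domain is contained in $\Omega_{m'}$ and coincides with it in the ball, the magnetic field is that of $B\ba_{m'}$, and the ball is contained in $|x|\leq C_1\ell/\eps$. This fixes $C_1$. Since the domain is convex, a gauge transformation turns the vector potential into $B\ba_{m'}$.

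We apply Lemma~\ref{lem:Q}(ii) with $\theta$ supported in this ball and $|\nabla\theta|\leq C\eps/\ell$. On $\Omega_{m'}$ we obtain
\[
Q^{A^\ell_{m'}}(\Psi_\eps)\geq\|\cA^m_{T,B}\|-C/\ell+o(1).
\]
The lower bound proved above and Lemma~\ref{lem:Q}(ii) with $\theta=1$ give $Q^0(\Psi_\eps)\geq a_T-C(\ell)$. By Lemma~\ref{lem:comp}, a subsequence has a normalized profile $\psi$, which is supported in $|X|\leq C_1\ell$. From \eqref{master}, \eqref{bulk} and monotone convergence we get
\[
\limsup\big(\|\cA^m_{T,B}\|-a_T\big)\leq-e_\mu\cE_{\beta\ba_{m'}}(\psi)+C/\ell\leq-e_\mu E_{m'}(\beta)+C/\ell .
\]
Here $C$ is independent of $\ell$, and $E_{m'}\geq E_m$ by Lemma~\ref{lem:E}. This proves \eqref{goal}. \qed

\section{Analysis of the limiting functional}\label{sec:E}
Let $g_s$ be the kernel of $e^{s\Delta}$, in any dimension. Each $k_n$ is a completely monotone function of $|X|^2$ which vanishes at infinity. By Bernstein's theorem,
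\[
k=\int_0^\infty g_s\,\nu(\mathrm ds)
\]
for a positive measure $\nu$. This measure has infinite mass because $k\notin L^1$. Its moments of positive order are finite, and $\int s\,\nu(\mathrm ds)=C_d$. Let $\nu_\beta$ be the image of $\nu$ under $s\mapsto\beta s$. Let $K_s$ be the operator on invariant functions with kernel $g_s(X-Y)e^{i\Phi_{\ba_m}(X,Y)}$, so that $\|K_s\|\leq1$. Scaling to unit field gives
\begin{equation}\label{mix}
E_m(\beta)=\inf_{\|\psi\|=1}\int\big(1-\langle\psi,K_s\psi\rangle\big)\,\nu_\beta(\mathrm ds).
\end{equation}
If $d=3$ and the field points along $X_3$, then $K_s$ is the tensor product of its two-dimensional version with $e^{s\partial_3^2}$. The norms agree. Two-dimensional trial states can be used after multiplication by a slowly varying function of $X_3$. Except in Section~\ref{sec:tilt}, we therefore compute with $K_s$ in two dimensions.

For $m=0$, the Fourier transform in $X_1$ turns $K_s$ into the family of kernels
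\begin{equation}\label{mehler}
g_s(x-y)\,e^{-s(\frac{x+y}2-\xi)^2},\qquad\xi\in\R .
\end{equation}
By Mehler's formula the eigenfunctions are the Hermite functions centered at $\xi$, with eigenvalues $\frac1{1+s}\big(\frac{1-s}{1+s}\big)^j$ for $j\geq0$. Hence $\|K_s\|=\frac1{1+s}$, with the same maximizers for all $s$, and
\begin{equation}\label{E0}
E_0(\beta)=\int\frac s{1+s}\,\nu_\beta(\mathrm ds)=\int_{\R^d}k(X)\big(1-e^{-\beta(X_1^2+X_2^2)/4}\big)\dd X .
\end{equation}
For $m=1$ and the parallel field, the fibers act on even functions and have the kernels
\begin{equation}\label{fiber}
g_s(x-y)\,e^{-s(M(x,y)-\xi)^2},
\end{equation}
where $M(x,y)$ is the mean of $|\cdot|$ between $x$ and $y$. Explicitly,
\begin{equation}\label{MZ}
M(x,y)=\frac{|x|+|y|}2-Z(x,y),\qquad Z(x,y)=\frac{|xy|}{|x|+|y|}\,\chi_{xy<0}.
\end{equation}
We shall also use the weight $w_\beta(t)=\beta^{-1/2}/\sinh(\beta^{-1/2}t)$, which increases strictly to $1/t$ as $\beta\to\infty$.

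\subsection{Proof of Lemma~\ref{lem:GL}}
Integration along segments gives
\[
\int\big|\psi(Y+X)-e^{i\Phi_\ba(Y+X,Y)}\psi(Y)\big|^2\dd Y\leq\|X\cdot\pi_\ba\psi\|^2 .
\]
Thus $\cE_\ba(\psi)\leq C_d\|\pi_\ba\psi\|^2$. The invariant extension of a function in the Neumann form domain on $\Omega_m$ lies in the form domain on $\R^d$, so the first claim follows. The limit of $E_0(\beta)/\beta$ is read off from \eqref{E0}.

By \eqref{mix} and Fatou's lemma, it remains to show that $\liminf_{s\to0}(1-\|K_s\|)/s\geq\Theta_0$ for the half-space. Fix $\delta>0$. For small $s$ let
\[
t=\frac{s}{1-8s^2/\delta},\qquad t'=\frac s{1+\delta},\qquad \mathfrak h=-t\partial_x^2+t'(|x|-\xi)^2.
\]
By scaling, $\mathfrak h\geq\Theta_0\sqrt{tt'}$. The Feynman--Kac formula and Jensen's inequality give
\[
e^{-\mathfrak h}(x,y)\geq g_t(x-y)\exp\Big(-t'\int_0^1\mathbb E(|b_u|-\xi)^2\dd u\Big),
\]
where $b_u$ is a Brownian bridge from $y$ to $x$ with variance at most $t/2$. Since $\big||b_u|-M\big|\leq|x-y|+|b_u-\mathbb Eb_u|$, we have
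\[
t'\,\mathbb E(|b_u|-\xi)^2\leq s(M-\xi)^2+\frac s\delta\big(2(x-y)^2+t\big).
\]
By the choice of $t$, the positive kernel \eqref{fiber} is thus at most $\sqrt{t/s}\,e^{st/\delta}e^{-\mathfrak h}(x,y)$. Hence $\|K_s\|\leq1-\Theta_0s/\sqrt{1+\delta}+O(s^2)$, and we let $\delta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:E}}
We first show that
\begin{equation}\label{rough}
1-\langle\psi,K_s\psi\rangle\geq\frac1{|W|}-\frac1{1+s}
\end{equation}
for normalized invariant $\psi$. The left side is \eqref{cE} with $g_s$ in place of $k$. Keep only the pairs $X,Y$ which lie in the same image of $\Omega_m$. This gives the lower bound
\[
|W|\int_{\Omega_m}(g_s*\chi_{\Omega_m})|\psi|^2-|W|\,\langle\chi_{\Omega_m}\psi,\,g_se^{i\Phi_{\ba_m}}\chi_{\Omega_m}\psi\rangle ,
\]
where $g_se^{i\Phi_{\ba_m}}$ denotes the operator with this kernel on $L^2(\R^d)$. As $\Omega_m$ is a convex cone, $g_s*\chi_{\Omega_m}\geq1/|W|$ on $\Omega_m$. Only the constant field enters the last term, so it is at most $\frac1{1+s}$. This proves \eqref{rough}.

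In polar coordinates, $E_m(\beta)=\inf_\psi\int_0^\infty w_\beta(t)D_\psi(t)\dd t$, where
\[
D_\psi(t)=1-\frac1{|\Sp|}\re\int_{\Sp}\int_{\R^d}\overline{\psi(Y+tv)}e^{i\Phi_{\ba_m}(Y+tv,Y)}\psi(Y)\dd Y\dd v\in[0,2].
\]
For $\beta'>\beta>0$ we have $\int(w_{\beta'}-w_\beta)\dd t=\frac12\ln(\beta'/\beta)$. So $E_m$ is continuous on $(0,\infty)$. By Lemma~\ref{lem:GL} it is also continuous at $0$, where it vanishes. For $s=2|W|$ there is a $c>0$ with $w_{\beta'}(t)-w_\beta(t)\geq ct^{d-1}e^{-t^2/4s}$. Hence \eqref{rough} implies $E_m(\beta')>E_m(\beta)$. Moreover, \eqref{mix} and \eqref{rough} give $2|W|E_m(\beta)\geq\nu([2|W|/\beta,\infty))\to\infty$ as $\beta\to\infty$.

For the inequalities, let $m'=0$, or let $m'=1$ and $m\geq2$. Take a trial function for $E_{m'}$ as in Lemma~\ref{lem:core} and restrict it to $\Omega_{m'}$. Move it far into $\Omega_m$ by a rigid motion which matches the fields, and which for $m'=1$ is a translation along the common wall. Then change the gauge, extend invariantly and normalize. By the billiard interpretation, $D_\psi(t)$ is unchanged as long as $t$ is less than the distance of the support from the additional walls. Since $w_\beta$ is integrable at infinity, $E_m\leq E_{m'}$. \qed

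\subsection{Proof of Lemma~\ref{lem:gap}}
Write $s'=s/(1+s)$. Differentiating \eqref{E0}, we find for $j\in\{1,2\}$
\begin{equation}\label{Ij}
I_j(\beta)=\int\frac{(s')^j}{1+s}\,\nu_\beta(\mathrm ds)=\frac1{j!\,|\Sp|}\int_{\Sp}\int_0^\infty w_\beta(t)\,z^je^{-z}\dd t\dd v,
\end{equation}
where $z=t^2(v_1^2+v_2^2)/4$. This is positive and increases to $1/2j$. The bound $I_1\leq\frac12$ implies
\begin{equation}\label{dyadic}
\nu_\beta([s,2s])\leq9/4\qquad\text{for all }s,\beta>0 .
\end{equation}

\textbf{Lower bound.} The trial state \eqref{trial} has $\|\psi_\delta\|^2=\sqrt\pi/\delta$. Put $x=X_2$, $y=Y_2$, $u=X_1-Y_1$ and $c=(X_1+Y_1)/2$. By \eqref{MZ},
\[
\overline{\psi_\delta(X)}e^{i\Phi_{\ba_1}(X,Y)}\psi_\delta(Y)=e^{-c^2+ic(|x|-|y|)}\,e^{-u^2/4+iuZ}\,e^{-\delta|x|-\delta|y|}.
\]
We carry out the Gaussian integrals over $c$ and $u$, and use $g_s(t)e^{-t^2/4}=(1+s)^{-1/2}g_{s'}(t)$. The result is
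\[
\frac{\langle\psi_\delta,K_s\psi_\delta\rangle}{\|\psi_\delta\|^2}=\frac\delta{1+s}\int_{\R^2}g_{s'}(x-y)e^{-\delta|x|-\delta|y|}\exp\big(|xy|\chi_{xy<0}-s'Z^2\big)\dd x\dd y .
\]
Since $Z^2\leq\frac14|xy|\chi_{xy<0}$, the last factor is at least $1+\frac34|xy|\chi_{xy<0}$. The summand $1$ contributes at least $(1-s'\delta^2)/(1+s)$, because $e^{s'\Delta}\geq1+s'\Delta$. The other summand contributes
\[
\frac{\delta}{4(1+s)}\int_0^\infty t^3g_{s'}(t)e^{-\delta t}\dd t\geq\frac{1}{1+s}\Big(\frac{\delta}{\sqrt\pi}(s')^{3/2}-\frac32\delta^2(s')^2\Big).
\]
Since $s'\leq1$, it follows from \eqref{mix}, \eqref{E0} and \eqref{Ij} that
\[
E_0-E_1\geq\frac{\delta}{\sqrt\pi}I_2-\frac52\delta^2I_1\geq\frac{\delta}{\sqrt\pi}I_2-\frac54\delta^2 .
\]
The maximum over $\delta$ is $I_2^2/5\pi$.

\textbf{Upper bound.} Regard \eqref{fiber} as an operator on $L^2(0,\infty)$. It is the sum of a restriction of \eqref{mehler} and of the kernel $g_s(x+y)e^{-s(M(x,-y)-\xi)^2}$. With $x=tu$ and $y=t(1-u)$ we have $M(x,-y)=tq(u)$, where $q(u)\geq\frac14$. The squared Hilbert--Schmidt norm of the second part is
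\[
\int_0^1\int_0^\infty t\,g_s(t)^2e^{-2s(tq(u)-\xi)^2}\dd t\dd u\leq\frac Cs,
\]
because $tg_s(t)^2\leq Cs^{-1/2}$. Together with $\|K_s\|\leq1$ this gives $\|K_s\|-\frac1{1+s}\leq C\min\{s,s^{-1/2}\}$. By \eqref{dyadic}, the integral of the right side against $\nu_\beta$ is bounded uniformly in $\beta$. \qed

\section{Proofs of Theorems~\ref{thm3} and~\ref{thm4}}\label{sec:34}
Lemma~\ref{lem:GL} implies $\liminf_{\tau\to1}\rho_m(\tau)\geq1/\Theta^{(m)}$. We use two known facts about the magnetic Neumann Laplacian with unit field. On a planar sector of opening less than $\pi$, its spectrum starts strictly below $\Theta_0$, see \cite{KS} and the earlier work \cite{Bo}. On a half-space in $\R^3$, its spectrum starts strictly below $1$ unless the field is normal to the boundary \cite{LP,HM}. These facts give the last statement of Theorem~\ref{thm3} and Theorem~\ref{thm4}(i).

\subsection{Proof of Theorem~\ref{thm3}}
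Let $\alpha=\pi/m$, $a=4\alpha/3$ and $\psi=(a/\pi)^{1/2}e^{-a|X|^2/2}$ on $\R^2$. Gaussians are also the usual trial states for thin sectors in Ginzburg--Landau theory \cite{Bo}. We have
\[
\langle\psi,K_s\psi\rangle=\frac{1}{1+as}\,\mathbb E\cos\Phi_{\ba_m}(c+u/2,c-u/2).
\]
Here $c$ and $u$ are independent centered Gaussian vectors, with variances $1/2a$ and $\sigma^2=2s/(1+as)\leq2/a$ per component. By \eqref{am},
\[
\mathbb E\,\Phi_{\ba_m}^2\leq\frac{\alpha^2}4\,\mathbb E\Big[(c\cdot u)^2+\frac{|u|^4}{12}\Big]=\frac{\alpha^2}4\Big(\frac{\sigma^2}a+\frac{2\sigma^4}3\Big)\leq\frac{7\alpha^2\sigma^2}{12a}\leq\frac23\,\frac{as}{1+as}.
\]
Using $\cos\Phi\geq1-\Phi^2/2$ we obtain
\[
\langle\psi,K_s\psi\rangle\geq\frac{1+2as/3}{(1+as)^2}\geq\frac1{1+3as/2}=\frac1{1+2\alpha s}.
\]
By \eqref{mix} and \eqref{E0} this gives $E_m(\beta)\leq E_0(2\alpha\beta)$, and hence $\rho_m\geq m/2\pi$. The comparison with $B_c^1$ follows from Theorems~\ref{thm1} and~\ref{thm2}. \qed

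\subsection{Proof of Theorem~\ref{thm4}(ii)}\label{sec:tilt}
Let
\[
\cF(\psi)=\int\big\langle\psi,\big(\tfrac1{1+s}-K_s\big)\psi\big\rangle\,\nu_\beta(\mathrm ds).
\]
We know that $E_1\leq E_0$ and that $\beta_0(\tau)\to\infty$ as $\tau\to0$. It therefore suffices to show that for every large $\beta$ and all sufficiently small $\gamma$, we have $\cF\geq0$ on the functions of Lemma~\ref{lem:core}. Write $\varkappa=\sin\gamma$. Unless stated otherwise, the constants in this proof may depend on $\beta$ but not on $\gamma$.

Take the Fourier transform in $X_1$, with dual variable $-\xi$. Use the coordinates $x=X_2$ and $\eta=X_3\cos\gamma-\varkappa|X_2|+\xi$. On $L^2(\R_x;L^2(\R_\eta))$, every fiber of $K_s$ then has the kernel
\[
g_s(x-y)\,\Gamma_s\big(\varkappa(|x|-|y|),\varkappa Z(x,y)\big),
\]
where $\Gamma_s(a,b)$ is the operator on $L^2(\R_\eta)$ with kernel $g_{s\cos^2\gamma}(\eta-\eta'+a)\,e^{-s(\frac{\eta+\eta'}2+b)^2}$.

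Let $\phi(\eta)=\pi^{-1/4}e^{-\eta^2/2}$. Gaussian integration gives
\begin{gather}
\int g_s(t)\,\Gamma_s(\varkappa t,0)\phi\dd t=\frac{\phi}{1+s},\label{t1}\\
\langle\phi,\Gamma_s(a,b)\phi\rangle=\frac{1}{\sqrt{(1+s)(1+s\cos^2\gamma)}}\exp\Big(-\frac{a^2}{4(1+s\cos^2\gamma)}-\frac{sb^2}{1+s}\Big).\label{t2}
\end{gather}
For $\gamma=0$, the operator $\Gamma_s(a,b)$ is \eqref{mehler} composed with translations on both sides. Its first two eigenvalues give
\begin{equation}\label{t3}
\Gamma_s(a,b)\phi=\frac{\phi}{1+s}-\frac{a+2sb}{(1+s)^2}\,\eta\phi+O(a^2+b^2)\qquad(\gamma=0).
\end{equation}
To control Taylor remainders we use the representation
\[
\Gamma_s(a,b)\phi(\eta)=\int_{\R^2}g_s(u)g_s(w)\,e^{iu(\eta+b+(a-w\cos\gamma)/2)}\phi(\eta+a-w\cos\gamma)\dd u\dd w .
\]
It shows that all derivatives up to second order in $(a,b,\cos\gamma)$ have norm at most $C(1+s)^2$. The first derivative in $\cos\gamma$ has norm at most $C\sqrt s(1+s)$.

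Decompose a function in the fiber as $f(x)\phi+u(x)$, with $u(x)\perp\phi$. Define
\[
D(f)=\int\!\!\int_{\R^2}g_s(x-y)|f(x)-f(y)|^2\dd x\dd y\,\nu_\beta(\mathrm ds).
\]

\textbf{Step 1: the effective potential.} Let $\mathcal U(x)=\int\big[(\frac1{1+s}-K_s)\phi\big](x)\,\nu_\beta(\mathrm ds)$, where $\phi$ is regarded as constant in $x$. By \eqref{t1},
\[
\mathcal U(x)=\int\!\!\int_{xy<0}g_s(x-y)\big[\Gamma_s(\varkappa(|x|+|y|),0)-\Gamma_s(\varkappa(|x|-|y|),\varkappa Z)\big]\phi\dd y\,\nu_\beta(\mathrm ds).
\]
Write $\mathcal U=U\phi+J$ with $J(x)\perp\phi$. In the integral we have $|x-y|\geq|x|$, and all moments of $\nu_\beta$ of positive order are finite. So \eqref{t2} and \eqref{t3} give
\[
|U(x)-\varkappa^2U_0(x)|\leq\frac{C\varkappa^4}{1+x^4},\qquad\|J(x)-\varkappa j(x)\eta\phi\|\leq\frac{C\varkappa^2}{1+x^4},
\]
where
\begin{align*}
U_0(x)&=\int\!\!\int_{xy<0}g_s(x-y)\frac{sZ^2-|xy|}{(1+s)^2}\dd y\,\nu_\beta(\mathrm ds),\\
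j(x)&=2\int\!\!\int_{xy<0}g_s(x-y)\frac{sZ-|y|}{(1+s)^2}\dd y\,\nu_\beta(\mathrm ds).
\end{align*}
Both functions are bounded by $C/(1+x^4)$. We have $\big|sZ-|y|\big|\leq(1+s)|x-y|$ and $\int_{|x|}^\infty tg_s(t)\dd t=2sg_s(x)$. With a numerical constant this gives
\[
\|j\|_2\leq C\int\frac{s^{3/4}}{1+s}\,\nu_\beta(\mathrm ds),
\]
which is bounded uniformly in $\beta$ by \eqref{dyadic}. On the other hand,
\[
\int_\R U_0(x)\dd x=\frac4{15\sqrt\pi}\int\frac{s^{3/2}(s-5)}{(1+s)^2}\,\nu_\beta(\mathrm ds)\to+\infty\qquad\text{as }\beta\to\infty .
\]
Indeed, the negative part is bounded by \eqref{dyadic}, and the positive part diverges by Fatou's lemma after the substitution $s\to\beta s$. Hence, for large $\beta$ and small $\gamma$, the function $\mathcal V=\varkappa^{-2}(U-6\|J\|^2)$ satisfies
\begin{equation}\label{Veff}
|\mathcal V(x)|\leq\frac C{1+x^4},\qquad\int_\R\mathcal V(x)\dd x\geq1 .
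\end{equation}

\textbf{Step 2: the component along $\phi$.} Symmetrization in $x$ and $y$ gives
\[
\cF(f\phi)=\frac12\int\!\!\int_{\R^2}g_s(x-y)\langle\phi,\Gamma_s\phi\rangle|f(x)-f(y)|^2\dd x\dd y\,\nu_\beta(\mathrm ds)+\int U|f|^2 .
\]
By \eqref{t2}, the factor $\langle\phi,\Gamma_s\phi\rangle$ is positive, and it is bounded below for $s\leq1$ and $|x-y|\leq2$. This region controls all of $D(f)$. Indeed, its Fourier multiplier is at least $c\min\{q^2,1\}$, while that of the remaining region is at most $C\min\{q^2,1\}$. Therefore
\[
\cF(f\phi)\geq c\,D(f)+\int U|f|^2 .
\]

\textbf{Step 3: the orthogonal component.} For fixed $s$, the Schur test shows that the fiber of $K_s$ converges in norm as $\gamma\to0$. The limit is the tensor product of $e^{s\partial_x^2}$ with \eqref{mehler} at $\xi=0$. On $\phi^\perp$ its norm is $|1-s|/(1+s)^2$. Since $\frac1{1+s}-K_s\geq-s$, Fatou's lemma gives
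\[
\liminf_{\gamma\to0}\inf_{\|u\|=1}\cF(u)\geq\int\frac{2\min\{s,1\}}{(1+s)^2}\,\nu_\beta(\mathrm ds)\geq2\big(I_1(\beta)-I_2(\beta)\big).
\]
The right side tends to $\frac12$ as $\beta\to\infty$. Thus $\cF(u)\geq\frac13\|u\|^2$ for large $\beta$ and small $\gamma$.

\textbf{Step 4: conclusion.} The cross term in $\cF(f\phi+u)$ is twice the real part of
\[
\int\langle u(x),J(x)\rangle f(x)\dd x+\int\!\!\int_{\R^2}g_s(x-y)\langle u(x),\Gamma_s\phi\rangle\big(f(x)-f(y)\big)\dd x\dd y\,\nu_\beta(\mathrm ds).
\]
The derivative bounds give $|\langle u(x),\Gamma_s\phi\rangle|\leq C\varkappa(1+s)^2(|x-y|+\sqrt s)\|u(x)\|$. By the Schwarz inequality, the second integral is at most $C\varkappa\|u\|D(f)^{1/2}$. We spend $\frac16\|u\|^2$ on each of the two integrals and obtain
\begin{equation}\label{last}
\cF(f\phi+u)\geq(c-C\varkappa^2)D(f)+\varkappa^2\int\mathcal V|f|^2 .
\end{equation}
Let $\bar f$ be the mean of $f$ over $[0,1]$. Comparing the means over consecutive unit intervals, we find $\int_n^{n+1}|f-\bar f|^2\leq C(1+|n|)D(f)$ for $n\in\mathbb Z$. Together with \eqref{Veff} this yields
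\[
\int\mathcal V|f|^2\geq\frac12|\bar f|^2-C\int\frac{|f-\bar f|^2}{1+x^4}\dd x\geq-C\,D(f).
\]
Hence \eqref{last} is non-negative for small $\gamma$. \qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}
\subsection{Proof of Lemma~\ref{lem:aux}}
(i) We may take $\Pi=\{y_1=0\}$. The kernel is at most twice the symmetric kernel $|y-y'|^{1-d}/(|y-y'|+|y_1|+|y_1'|)$. By homogeneity and invariance under translations along $\Pi$,
\[
\int_{\R^d}\frac{|y-y'|^{1-d}\,|y_1'|^{-1/2}}{|y-y'|+|y_1|+|y_1'|}\dd y'=C|y_1|^{-1/2}.
\]
The constant is finite, since the singularities at $y'=y$ and $y_1'=0$ are integrable, and so is $|y'|^{-d}|y_1'|^{-1/2}$ at infinity. The claim follows from the Schur test.

(ii) Let $u(p)=\eps^{1/2}/|p^2-1-i\omega|$. Then $\|u\|_2\leq C$ and $\|u\|_\infty\leq\eps^{-1/2}$. Let $\mathcal S=\{|p^2-1|\leq l\eps\}$, where $l\geq1$ and $l\eps\leq\frac12$. The $L^2$ norm of $u$ outside $\mathcal S$ is at most $Cl^{-1/2}$.

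If $p$ and $p-q$ both lie in $\mathcal S$, then $|2p\cdot q-q^2|\leq2l\eps$. For fixed $|p|$ this restricts $p/|p|$ to a set of measure at most $C(l\eps/|q|)^{1/2}$. Hence $|\mathcal S\cap(\mathcal S+q)|\leq Cl\eps(l/\Lambda)^{1/2}$, and
\[
\int u(p)u(p-q)\dd p\leq C\big(l^{-1/2}+l^{3/2}\Lambda^{-1/2}\big).
\]
We choose $l=\Lambda^{1/4}$. \qed

\subsection{Proof of Lemma~\ref{lem:core}}
Let $\ba=\beta\ba_m$, and let $\psi\in L^2$ be invariant with $\cE_\ba(\psi)<\infty$. For $\zeta_\ell(X)=1-\zeta(|X|/\ell)$ we have
\[
|\zeta_\ell\psi(X)-e^{i\Phi_\ba}\zeta_\ell\psi(Y)|\leq|\zeta_\ell(X)|\,|\psi(X)-e^{i\Phi_\ba}\psi(Y)|+C\ell^{-1}|X-Y||\psi(Y)|.
\]
So $\cE_\ba(\zeta_\ell\psi)\to0$ as $\ell\to\infty$, and we may assume that $\psi$ has compact support.

For $Y$ in a fixed ball we have $|\Phi_\ba(X,Y)|\leq C|X-Y|(1+|X-Y|)$. On functions supported in this ball, the form norms of $\cE_\ba$ and $\cE_0$ are therefore equivalent. The form $\cE_0$ has the Fourier multiplier $\int k(X)(1-\cos q\cdot X)\dd X\leq C|q|^{1/2}$. Thus radial mollifications of $\psi$ converge in the form norm, and this norm is dominated by the $H^{1/4}$ norm.

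Finally, multiply a smooth compactly supported $\psi$ by an invariant cutoff which removes a layer of width $\delta$ around the reflection hyperplanes. The removed part has $L^2$ norm $O(\delta^{1/2})$ and $H^1$ norm $O(\delta^{-1/2})$. Its $H^{1/4}$ norm is therefore $O(\delta^{1/4})$. \qed

\end{document}
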